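\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\RCHom}{\mathsf{R}\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Ann}{\mathsf{Ann}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
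\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Rational curves from semiorthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective complex variety. To an admissible subcategory of $\D^b(X)$ and a point $x\in X$ we attach a graded ideal in the exterior algebra of the tangent space $T_xX$. We show that the ideals of the two components of a semiorthogonal decomposition are the annihilators of each other, and that they are compatible with base change. We deduce that if each of the two projections of the structure sheaf of $x$ is stationary in some tangent direction, then the two directions coincide and are tangent to a rational curve. As an application we characterize, in any dimension, the varieties birational to conic bundles in terms of semiorthogonal decompositions.
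\end{abstract}

\maketitle

\section{Introduction}

Many semiorthogonal decompositions are produced by rational curves. Projective bundles and blowups give decompositions \cite{O}, and so do conic bundles \cite{K08} and many other extremal contractions, see \cite{WZ}. Such decompositions are linear over the base of the contraction, so the base change theorem of Kuznetsov \cite{K11} allows one to study them fiber by fiber. For birational geometry the inverse problem is more important. One is given a decomposition of $\D^b(X)$, with no morphism and no linearity, and one would like to find the rational curves responsible for it.

Such curves need not exist, as the exceptional line bundles on an Enriques surface show. The best known prediction about when they do exist is the conjecture of Orlov that a variety with a full exceptional collection is rational; see \cite{LZ} for recent positive results. Stably irrational varieties with full exceptional collections have been constructed in \cite{SI}, so the natural question now is whether such a variety has to be uniruled. \emph{We do not answer this question.} What we prove is a sufficient condition for a decomposition to produce a rational curve. It is valid in any dimension and at any point, and it turns out to detect exactly the conic bundles. In Remark~\ref{limit} we explain why it falls short of the question above.

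Let $\D^b(X)=\lan\CA,\CB\ran$ be a semiorthogonal decomposition. For every point $x$ there is a triangle
$$
B_x\to\CO_x\to A_x,\qquad A_x\in\CA,\quad B_x\in\CB.
$$
So $X$ parameterizes a family of objects of $\CA$ and a family of objects of $\CB$. We say that a component \textsf{contracts} a tangent vector $v\in T_xX$ if the corresponding family is trivial to the first order in the direction of $v$. For a $\PP^1$-bundle both components contract the direction of the fiber. Our main result, Theorem~\ref{main}, is a converse. If $\CA$ contracts a nonzero vector at $x$ and $\CB$ contracts a nonzero vector at $x$, then these vectors are proportional and are tangent to a rational curve, along which both families are generically constant. If this happens at a general point, these curves are the fibers of a rational conic bundle structure (Theorem~\ref{conic}). In particular, on a variety which is not uniruled one of the two components always distinguishes all tangent directions at a general point.

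The proof is based on a local invariant. The algebra $\Ext^\bullet(\CO_x,\CO_x)$ is the exterior algebra of $T_xX$, and we denote by $I_x(\CA)$ the ideal of its elements killed by the projection to $\CA$. We show in Theorem~\ref{duality} that
$$
I_x(\CB)=\Ann I_x(\CA).
$$
This forces the two contracted directions to agree. After that, semiorthogonality allows us to lift the common direction to the vector space $\Ext^1(A_x,B_x)$, and a line in this vector space gives the rational curve.

Several ingredients come from earlier work. The triangle of a skyscraper sheaf was used by Kawatani and Okawa \cite{KO}, who showed that $\CO_x$ lies in one of the components if $x$ is not a base point of the canonical system. In our terms this is the case when the two ideals are zero and the whole algebra. Pirozhkov combined the same triangle with Serre duality to study admissible subcategories of del Pezzo surfaces \cite{P1}; see also \cite{P2} for restrictions on supports. Projections of points to a phantom category were computed by Mattoo \cite{M}. The way we use semiorthogonality is close to Mukai's lemma \cite{Mu}, and varying an extension class is the classical way to draw rational curves in a moduli space. The formal properties of $I_x$ are modelled on those of the ideal-valued measures of Gromov \cite{G}.

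Section~2 fixes notation and recalls the facts we need. In Section~3 we define the ideals and prove the duality. In Section~4 we study their dependence on the point and their behaviour under base change. In Section~5 we construct rational curves. Section~6 contains the applications.

\section{Preliminaries}

\subsection{Notation}

We work over $\C$. Throughout, $X$ is a smooth connected projective variety of dimension $n\ge1$, and $\D^b(X)$ is its bounded derived category of coherent sheaves. Points are closed and functors are derived. We write $\Hom^i(F,G)=\Hom(F,G[i])$ and $\Hom^\bullet(F,G)=\bigoplus_i\Hom^i(F,G)$, and we omit shifts in compositions of graded morphisms.

We say that $X$ is \textsf{birational to a conic bundle} if $\C(X)$ is the function field of a smooth conic over a subfield of transcendence degree $n-1$ over $\C$.

\subsection{Semiorthogonal decompositions}

In a semiorthogonal decomposition $\D^b(X)=\lan\CA,\CB\ran$ we have $\Hom^\bullet(\CB,\CA)=0$. Both components are admissible \cite{BK}. The projection functor $\alpha$ to $\CA$ is left adjoint to the embedding of $\CA$, and the projection functor $\beta$ to $\CB$ is right adjoint to the embedding of $\CB$. For a point $x$ we have a distinguished triangle
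\begin{equation}\label{tr}
B_x\xrightarrow{\ b\ }\CO_x\xrightarrow{\ a\ }A_x\xrightarrow{\ e\ }B_x[1],
\qquad A_x=\alpha(\CO_x),\quad B_x=\beta(\CO_x).
\end{equation}
By semiorthogonality, composition with $a$ and with $b$ gives isomorphisms
\begin{equation}\label{adj}
\Hom^\bullet(A_x,A)\cong\Hom^\bullet(\CO_x,A),\qquad
\Hom^\bullet(B,B_x)\cong\Hom^\bullet(B,\CO_x)
\end{equation}
for all $A\in\CA$ and $B\in\CB$.

\subsection{Kernels and base change}

We need two results of \cite{K11}. The assumptions made there, that the decomposition is strong and that its projection functors have finite cohomological amplitude, hold automatically since $X$ is smooth and projective.

\begin{theorem}[{\cite[Theorem~7.1 and its proof]{K11}}]\label{kernels}
Given a semiorthogonal decomposition $\D^b(X)=\lan\CA,\CB\ran$, there is a distinguished triangle $K'\to\CO_\Delta\to K$ in $\D^b(X\times X)$ such that the corresponding kernel functors take every $F\in\D^b(X)$ to the triangle $\beta(F)\to F\to\alpha(F)$.
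\end{theorem}

In particular, the restriction of this triangle to $\{x\}\times X$ is \eqref{tr}.

Let $f:X\to S$ be a morphism to a smooth projective variety. A decomposition is \textsf{$S$-linear} if its components are preserved by tensor products with objects of $f^*\D^b(S)$. Let $i:X_s\to X$ be the embedding of a fiber along which $f$ is smooth. Then $f$ is flat over a neighborhood of $s$, so the base change to $s$ is faithful in the sense of \cite{K11}.

\begin{theorem}[{\cite[Theorem~5.6]{K11}}]\label{bc}
In this situation an $S$-linear decomposition $\D^b(X)=\lan\CA,\CB\ran$ induces a semiorthogonal decomposition $\D^b(X_s)=\lan\CA_s,\CB_s\ran$ with $i^*\CA\subset\CA_s$ and $i^*\CB\subset\CB_s$.
\end{theorem}

\subsection{The algebra of a point}

Put $\Lambda_x=\Hom^\bullet(\CO_x,\CO_x)$. The Koszul resolution identifies this algebra with the exterior algebra of $T_xX$. A vector $v\in T_xX=\Lambda^1_x$ is, up to a universal sign, the class of the extension
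\begin{equation}\label{dual}
0\to\CO_x\to\C[t]/(t^2)\to\CO_x\to0,
\end{equation}
where a function $h$ acts on the middle term as $h(x)+v(h)t$. Hence for a morphism $g:Y\to X$ of smooth projective varieties the homomorphism $g_*:\Lambda_y\to\Lambda_{g(y)}$ is induced by the differential of $g$.

Since $\CO_x\otimes\omega_X\cong\CO_x$, Serre duality says that for every $F\in\D^b(X)$ the composition
\begin{equation}\label{serre}
\Hom^i(F,\CO_x)\otimes\Hom^{n-i}(\CO_x,F)\to\Lambda^n_x\cong\C
\end{equation}
is a perfect pairing. Let $\tau:\Lambda_x\to\C$ be the projection to $\Lambda^n_x\cong\C$. The form $\tau(\lambda\mu)$ on $\Lambda_x$ is nondegenerate. If $I$ is a graded ideal and $\tau(\mu I)=0$, then $\tau(\mu I\Lambda_x)=0$, so $\mu I=0$. Thus the orthogonal of $I$ is its annihilator $\Ann I$, and
\begin{equation}\label{ann}
\dim I+\dim\Ann I=2^n,\qquad\Ann\Ann I=I.
\end{equation}
We will use two examples:
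\begin{equation}\label{examples}
\Ann(v\Lambda_x)=v\Lambda_x\quad\text{for }0\ne v\in T_xX,
\qquad
\Ann\Lambda_x^{\ge k}=\Lambda_x^{\ge n+1-k}.
\end{equation}

\section{The ideal of a subcategory}

\subsection{Definition and first properties}

\begin{definition}
Let $\CA\subset\D^b(X)$ be an admissible subcategory. Its \textsf{ideal at $x$} is
$$
I_x(\CA)=\{\lambda\in\Lambda_x\mid\phi\lambda=0\text{ for all }A\in\CA\text{ and }\phi\in\Hom^\bullet(\CO_x,A)\}.
$$
We say that $\CA$ \textsf{contracts} a vector $v\in T_xX$ if $v\in I_x(\CA)$.
\end{definition}

This is the annihilator of a collection of graded modules, hence a graded ideal. It does not change if $\CA$ is twisted by a line bundle. One can also use morphisms in the opposite direction.

\begin{lemma}\label{sym}
We have $\lambda\in I_x(\CA)$ if and only if $\lambda\psi=0$ for all $A\in\CA$ and $\psi\in\Hom^\bullet(A,\CO_x)$.
\end{lemma}

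\begin{proof}
We may take all elements homogeneous. Fix $A\in\CA$. By \eqref{serre} we have $\phi\lambda=0$ for all $\phi$ if and only if $\tau(\psi\phi\lambda)=0$ for all $\phi$ and $\psi$. The composition $\psi\phi$ lies in the graded commutative algebra $\Lambda_x$, so $\psi\phi\lambda=\pm\lambda\psi\phi$. By \eqref{serre} again, $\tau(\lambda\psi\phi)=0$ for all $\phi$ and $\psi$ if and only if $\lambda\psi=0$ for all $\psi$.
\end{proof}

\begin{lemma}\label{ker}
For a semiorthogonal decomposition $\D^b(X)=\lan\CA,\CB\ran$ we have
\begin{align*}
I_x(\CA)&=\{\lambda\mid a\lambda=0\}=\Ker\big(\alpha:\Lambda_x\to\Hom^\bullet(A_x,A_x)\big),\\
I_x(\CB)&=\{\lambda\mid\lambda b=0\}=\Ker\big(\beta:\Lambda_x\to\Hom^\bullet(B_x,B_x)\big).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{adj} every morphism from $\CO_x$ to an object of $\CA$ factors through $a$. This gives the first equality. The second follows from \eqref{adj} and the relation $\alpha(\lambda)a=a\lambda$. For $\CB$ we argue in the same way using Lemma~\ref{sym}.
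\end{proof}

The map $\alpha:T_xX\to\Ext^1(A_x,A_x)$ takes the class of the deformation \eqref{dual} to the class of its image under $\alpha$. So it is the Kodaira--Spencer map of the family $A_x$, and our definition of contracted vectors agrees with the one in the Introduction.

\begin{lemma}\label{mult}
Let $\CC=\lan\CA,\CA'\ran$ be a semiorthogonal decomposition of an admissible subcategory of $\D^b(X)$. Then
$$
I_x(\CA)\,I_x(\CA')\subset I_x(\CC)\subset I_x(\CA)\cap I_x(\CA').
$$
\end{lemma}

\begin{proof}
The second inclusion is clear. For the first, take $C\in\CC$, its decomposition $A'\to C\to A$, and $\phi\in\Hom^\bullet(\CO_x,C)$. If $\lambda\in I_x(\CA)$, then the image of $\phi\lambda$ in $\Hom^\bullet(\CO_x,A)$ is zero. Hence $\phi\lambda$ comes from $\Hom^\bullet(\CO_x,A')$ and is killed by $I_x(\CA')$.
\end{proof}

\subsection{Duality}

For the rest of this section we fix a semiorthogonal decomposition $\D^b(X)=\lan\CA,\CB\ran$ and a point $x$.

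\begin{theorem}\label{duality}
We have
$$
I_x(\CB)=\Ann I_x(\CA),\qquad I_x(\CA)=\Ann I_x(\CB).
$$
In particular, $\dim I_x(\CA)+\dim I_x(\CB)=2^n$.
\end{theorem}

\begin{proof}
Apply $\Hom^\bullet(\CO_x,-)$ to \eqref{tr}. By Lemma~\ref{ker} and the long exact sequence,
$$
I_x(\CA)=\{b\phi\mid\phi\in\Hom^\bullet(\CO_x,B_x)\}.
$$
Therefore $\mu\in\Lambda_x$ is orthogonal to $I_x(\CA)$ if and only if $\tau(\mu b\phi)=0$ for all such $\phi$. By \eqref{serre} with $F=B_x$ this means $\mu b=0$, which by Lemma~\ref{ker} means $\mu\in I_x(\CB)$. The other claims follow from \eqref{ann}.
\end{proof}

\begin{corollary}
We have $I_x(\CA)=\Lambda_x$ if and only if $x$ is outside the supports of all objects of $\CA$, and $I_x(\CA)=0$ if and only if $\CO_x\in\CA$. Moreover, $I_x(\CA^\perp)=I_x({}^\perp\CA)$.
\end{corollary}

\begin{proof}
The ideal $I_x(\CA)$ contains $1$ if and only if $\Hom^\bullet(\CO_x,A)=0$ for all $A\in\CA$, which gives the first claim. By the Theorem, $I_x(\CA)=0$ if and only if $1\in I_x(\CB)$, and by Lemma~\ref{ker} this means $B_x=0$. For the last claim apply the Theorem to $\lan\CA^\perp,\CA\ran$ and to $\lan\CA,{}^\perp\CA\ran$.
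\end{proof}

The cokernels of the maps of Lemma~\ref{ker} satisfy a duality as well.

\begin{proposition}\label{coker}
For every integer $i$ the spaces
$$
\Coker\big(\Lambda_x^i\to\Hom^i(A_x,A_x)\big)
\quad\text{and}\quad
\Coker\big(\Lambda_x^{n-1-i}\to\Hom^{n-1-i}(B_x,B_x)\big)
$$
are dual. In particular, the Kodaira--Spencer map of the family $A_x$ is surjective at $x$ if and only if the map $\Lambda_x^{n-2}\to\Hom^{n-2}(B_x,B_x)$ is surjective.
\end{proposition}

\begin{proof}
By \eqref{adj} and the long exact sequence of \eqref{tr}, the first space is the kernel of the map $\Hom^{i+1}(\CO_x,B_x)\to\Lambda_x^{i+1}$, $\phi\mapsto b\phi$. By \eqref{serre} the transpose of this map is $\Lambda_x^{n-1-i}\to\Hom^{n-1-i}(B_x,\CO_x)$, $\mu\mapsto\mu b$. Its cokernel is the second space by \eqref{adj}.
\end{proof}

\subsection{The intersection of the two ideals}

\begin{lemma}\label{factor}
An element $\lambda\in\Lambda_x^k$ lies in $I_x(\CA)\cap I_x(\CB)$ if and only if $\lambda=b\eps a$ for some $\eps\in\Hom^k(A_x,B_x)$.
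\end{lemma}

\begin{proof}
Since $ab=0$, every element $b\eps a$ lies in both ideals by Lemma~\ref{ker}. Conversely, let $a\lambda=0$ and $\lambda b=0$. The first equality gives $\lambda=b\phi$ with $\phi\in\Hom^k(\CO_x,B_x)$. The second then says $b(\phi b)=0$. By \eqref{adj} composition with $b$ is injective on $\Hom^k(B_x,B_x)$, so $\phi b=0$. Hence $\phi$ factors through $a$.
\end{proof}

\section{Change of the point and of the base}

\subsection{A general point}

\begin{proposition}\label{generic}
For an admissible subcategory $\CA\subset\D^b(X)$ there is a dense open subset $U\subset X$ and a graded subbundle $\CI(\CA)\subset\Lambda^\bullet T_U$ whose fiber at every $x\in U$ is $I_x(\CA)$.
\end{proposition}

\begin{proof}
Take the morphism $\CO_\Delta\to K$ of Theorem~\ref{kernels} for the decomposition $\lan\CA,{}^\perp\CA\ran$. Let $p:X\times X\to X$ be the first projection. We get a morphism in $\D^b(X)$
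$$
H=p_*\RCHom(\CO_\Delta,\CO_\Delta)\longrightarrow H'=p_*\RCHom(\CO_\Delta,K).
$$
As $p$ is flat and $\CO_\Delta$ is perfect, its derived fiber at $x$ is the map $\RHom(\CO_x,\CO_x)\to\RHom(\CO_x,A_x)$ given by composition with $a$. The cohomology sheaves of $H$ are $\Lambda^kT_X$. Choose $U$ so that on it the sheaves $\CH^k(H')$ and the cokernels of the maps $\CH^k(H)\to\CH^k(H')$ are locally free. Over $U$ the cohomology sheaves and the kernels of these maps commute with passing to a fiber. By Lemma~\ref{ker} the kernels form the required subbundle.
\end{proof}

\subsection{Linear decompositions}

For a decomposition which is linear over a base, the ideals can be computed on the fibers.

\begin{proposition}\label{linear}
In the situation of Theorem~\ref{bc} assume that $X_s$ is connected of dimension $d\ge1$, and let $x\in X_s$. Then $I_x(\CA)$ is the ideal of $\Lambda^\bullet T_xX$ generated by $I_x(\CA_s)\subset\Lambda^\bullet T_xX_s$, and the same holds for $\CB$.
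\end{proposition}

\begin{proof}
The normal bundle of $X_s$ is trivial, so $i^!\cong i^*[d-n]$ and $i^!\CA\subset\CA_s$. For $A\in\CA$ the adjunction isomorphism
$$
\Hom^\bullet_X(\CO_x,A)\cong\Hom^\bullet_{X_s}(\CO_x,i^!A)
$$
is linear over $\Lambda^\bullet T_xX_s$. Hence $I_x(\CA)\supset I_x(\CA_s)\Lambda_x$. Similarly $I_x(\CB)\supset I_x(\CB_s)\Lambda_x$. The algebra $\Lambda_x$ is free of rank $2^{n-d}$ over $\Lambda^\bullet T_xX_s$. So Theorem~\ref{duality} for $X_s$ shows that the dimensions of the two right hand sides add up to $2^{n-d}2^d=2^n$. By Theorem~\ref{duality} for $X$ the same is true for the left hand sides. Hence both inclusions are equalities.
\end{proof}

\section{Rational curves}

\subsection{Deforming a triangle}

The next statement does not involve semiorthogonality.

\begin{proposition}\label{deform}
Let $B\xrightarrow{b}\CO_x\xrightarrow{a}A\xrightarrow{e}B[1]$ be a distinguished triangle in $\D^b(X)$, and let $\eps\in\Hom^1(A,B)$. Then there is a morphism $g:\PP^1\to X$ with $g(0)=x$ and an open neighborhood $V\subset\Aff^1$ of $0$ with the following property. For every $c\in V$ there is a distinguished triangle
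$$
B\xrightarrow{\ b_c\ }\CO_{g(c)}\xrightarrow{\ a_c\ }A\longrightarrow B[1]
$$
such that $g'(c)=\pm\,b_c\eps a_c$ in $T_{g(c)}X$. Moreover, $a_0=a$ and $b_0=b$.
\end{proposition}

\begin{proof}
Represent $A$ by a bounded complex of coherent sheaves and $B$ by a bounded below complex of injective quasicoherent sheaves. Then $e$ and $\eps$ are represented by maps $A\to B$ of degree one which anticommute with the differentials. Consider the complex on $X\times\Aff^1$
$$
\CE=(B\oplus A)\otimes\C[t],\qquad
d=\begin{pmatrix}d_B&e+t\eps\\0&d_A\end{pmatrix}.
$$
It is an extension of the pullback of $A$ by the pullback of $B$, so it lies in $\D^b(X\times\Aff^1)$. Its terms are flat over $\Aff^1$, so its derived restrictions to subschemes of $\Aff^1$ are computed termwise. For $c\in\Aff^1$ the restriction $\CE_c$ fits into an exact sequence
\begin{equation}\label{ec}
0\to B\to\CE_c\to A\to0.
\end{equation}
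After changing the sign of the representative of $e$ if necessary, there is an isomorphism $\CE_0\cong\CO_x$ in $\D^b(X)$ which takes the maps of \eqref{ec} to $b$ and $a$.

Let us show that near $t=0$ the complex $\CE$ is the structure sheaf of a graph. We use the long exact cohomology sequence of the triangle $\CE\xrightarrow{t}\CE\to\CE_0$. For $k\ne0$ multiplication by $t$ is surjective on $\CH^k(\CE)$. By Nakayama's lemma the support of $\CH^k(\CE)$ does not meet $X\times\{0\}$. Since $X$ is proper, over some neighborhood $V$ of $0$ the complex $\CE$ is isomorphic to a coherent sheaf $E$. The same sequence shows that $t$ is injective on $E$ and that $E/tE\cong\CO_x$.

Let $Z$ be the scheme-theoretic support of $E$ and $\pi:Z\to V$ the projection. It is proper and its fiber over $0$ is a single point. So after shrinking $V$ it is finite. The sheaf $\pi_*E$ has no $t$-torsion and its fiber at $0$ is one-dimensional. So after shrinking $V$ again it is free of rank one. The algebra $\pi_*\CO_Z$ acts on it faithfully, hence $\pi_*\CO_Z=\CO_V$. Thus $Z$ is the graph of a morphism $g:V\to X$ and $E\cong\CO_Z$. As $X$ is projective, $g$ extends to $\PP^1$. For $c\in V$ we have $\CE_c\cong\CO_{g(c)}$, and \eqref{ec} gives the required triangle.

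It remains to compute the derivative. Consider the exact sequence of complexes of $\CO_X$-modules
$$
0\to\CE_c\xrightarrow{\ t-c\ }\CE/(t-c)^2\CE\longrightarrow\CE_c\to0.
$$
On the one hand, it is quasiisomorphic to the sequence \eqref{dual} for the vector $g'(c)$. On the other hand, it is termwise split, and its connecting morphism is, up to a sign, the coefficient of $t-c$ in the differential. This coefficient is the matrix $\left(\begin{smallmatrix}0&\eps\\0&0\end{smallmatrix}\right)$, which represents $b_c\eps a_c$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\D^b(X)=\lan\CA,\CB\ran$ be a semiorthogonal decomposition and $x\in X$ a point. Assume that $\CA$ contracts a nonzero vector $v\in T_xX$ and $\CB$ contracts a nonzero vector $w\in T_xX$. Then $w$ is proportional to $v$ and
$$
I_x(\CA)=I_x(\CB)=v\Lambda_x.
$$
Moreover, there is a morphism $g:\PP^1\to X$ with $g(0)=x$ and $g'(0)=\pm v$ such that for all $c$ in an open neighborhood of $0$ we have
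$$
A_{g(c)}\cong A_x,\qquad B_{g(c)}\cong B_x,
$$
and both components contract $g'(c)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{duality} we have $vw=0$ in the exterior algebra, so $w$ is proportional to $v$. Thus both ideals contain $v\Lambda_x$. Each of them is the annihilator of the other, so both are contained in $\Ann(v\Lambda_x)$, which is $v\Lambda_x$ by \eqref{examples}.

By Lemma~\ref{factor} we can write $v=b\eps a$ with $\eps\in\Hom^1(A_x,B_x)$. Apply Proposition~\ref{deform} to the triangle \eqref{tr} and to $\eps$. We get a morphism $g$ with $g(0)=x$ and $g'(0)=\pm v$. For $c\in V$ the outer terms of the triangle $B_x\to\CO_{g(c)}\to A_x$ lie in $\CB$ and $\CA$, so it is the decomposition triangle of $\CO_{g(c)}$. Finally, $g'(c)=\pm b_c\eps a_c$ lies in both ideals at $g(c)$ by Lemma~\ref{factor}.
\end{proof}

\begin{corollary}
If $X$ contains no rational curves, then for every semiorthogonal decomposition $\D^b(X)=\lan\CA,\CB\ran$ and every point $x$ at least one of the Kodaira--Spencer maps
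$$
T_xX\to\Ext^1(A_x,A_x),\qquad T_xX\to\Ext^1(B_x,B_x)
$$
is injective.\qed
\end{corollary}

\section{Applications}

\subsection{Conic bundles}

Call an admissible subcategory \textsf{contracting} if it contracts a nonzero tangent vector at a general point. By Proposition~\ref{generic}, a subcategory which is not contracting contracts no nonzero vector on a dense open subset.

\begin{theorem}\label{conic}
Let $\D^b(X)=\lan\CA,\CB\ran$ be a semiorthogonal decomposition with both components contracting. Then there is a dominant rational map $X\dashrightarrow S$ whose general fiber is a rational curve, and at a general point the vectors contracted by either component are exactly the vectors tangent to the fiber.

Consequently, a variety is birational to a conic bundle if and only if some smooth projective model of it has a semiorthogonal decomposition into two contracting components.
\end{theorem}

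\begin{proof}
Choose a dense open $U$ on which Proposition~\ref{generic} holds for both components. By Theorem~\ref{main} the degree one parts of $\CI(\CA)$ and $\CI(\CB)$ coincide and form a line subbundle $\CF\subset T_U$. Call an integral curve $C\subset X$ invariant if it meets $U$ and is tangent to $\CF$ at its general point. By Theorem~\ref{main} an invariant rational curve $C_x$ passes through every $x\in U$.

This is the only invariant curve through $x$. Indeed, let $\xi$ be a vector field generating $\CF$ near $x$, and let $C\ni x$ be an invariant curve. If a function $h$ vanishes on $C$, then $\xi(h)$ vanishes at a general point of $C$, hence on $C$. So $\xi$ preserves the ideal of $C$, and $C$ contains the germ of the integral curve of $\xi$ through $x$. Since $\xi(x)\ne0$, the curve $C$ is the Zariski closure of this germ. In particular, every invariant curve is rational.

Invariant curves form a countable union of constructible subsets of the Hilbert scheme of $X$, and they cover $U$. As $\C$ is uncountable, there is an integral locally closed subscheme $S$ of the Hilbert scheme consisting of invariant curves, such that the universal curve $\CC\to S$ dominates $X$. The scheme $\CC$ is integral, being flat over $S$ with integral fibers. By the uniqueness proved above, the map $\CC\to X$ is injective over $U$. Hence it is birational. The composition $X\dashrightarrow\CC\to S$ is the required map. The generic fiber of $\CC\to S$ is a geometrically integral curve of geometric genus zero, so its normalization is a smooth conic over $\C(S)$. This proves the first claim and the ``if'' part of the second.

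Conversely, a variety birational to a conic bundle has a smooth projective model $X'$ with a morphism $f:X'\to S'$ to a smooth projective variety whose general fiber is $\PP^1$. By \cite[Theorem~7.1]{Ko} we have $f_*\CO_{X'}\cong\CO_{S'}$ for the derived pushforward. So $f^*$ is fully faithful and
$$
\D^b(X')=\lan\Ker f_*,\,f^*\D^b(S')\ran.
$$
Let $x$ be a point on a general fiber $\ell=f^{-1}(s)$. Then $\CO_\ell\cong f^*\CO_s$ and $\CO_\ell(-1)\in\Ker f_*$. Hence the decomposition triangle of $\CO_x$ is
$$
\CO_\ell\xrightarrow{\ b\ }\CO_x\xrightarrow{\ a\ }\CO_\ell(-1)[1],
$$
and it is pushed forward from $\ell$. A vector $v\in T_x\ell$ is also pushed forward from $\ell$. So $av$ comes from $\Ext^2_\ell(\CO_x,\CO_\ell(-1))=0$, and $vb$ comes from $\Ext^1_\ell(\CO_\ell,\CO_x)=0$. By Lemma~\ref{ker} both components contract $v$.
\end{proof}

\begin{corollary}
If $X$ is not birational to a conic bundle, for instance if it is not uniruled, then in every semiorthogonal decomposition $\D^b(X)=\lan\CA,\CB\ran$ one of the families $A_x$, $B_x$ has injective Kodaira--Spencer map at a general point.\qed
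\end{corollary}

\begin{remark}
The decomposition in Theorem~\ref{conic} need not be linear over the base, even when the conic bundle is a morphism. Let $X$ be the Hirzebruch surface $\mathbb{F}_2$, with fiber class $M$ and negative section $F$. The spherical twist in $\CO_F(-1)$ fixes $\CO_X$ and takes $\CO_X(M)$ to $\CO_X(M+F)$. It is the identity away from $F$, so it does not change the ideals there. Hence $\CB=\lan\CO_X,\CO_X(M+F)\ran$ and $\CB^\perp$ both contract the fibers. However, the first Chern class of any object of $\CB$ is a multiple of $M+F$. So $\CO_X(M)\notin\CB$, and $\CB$ is not linear over $\PP^1$.
\end{remark}

\subsection{Two equal blocks}

For the simplest Lefschetz decompositions the duality restricts the ideal further.

\begin{corollary}
Assume that $\D^b(X)=\lan\CA,\CA\otimes L\ran$ for a line bundle $L$. Then at every point $I_x(\CA)$ is its own annihilator and has dimension $2^{n-1}$. If $\CA$ is contracting, then $X$ is birational to a conic bundle. If $n=2$, then $\CA$ is always contracting, so $X$ is birationally ruled.
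\end{corollary}

\begin{proof}
We have $I_x(\CA\otimes L)=I_x(\CA)$, so the first two claims follow from Theorems~\ref{duality} and~\ref{conic}. For $n=2$ a two-dimensional graded ideal does not contain $1$ and is not contained in the line $\Lambda_x^2$. Hence it contains a nonzero vector.
\end{proof}

\subsection{Longer decompositions}

Let $\D^b(X)=\lan\CA_1,\dots,\CA_m\ran$. Put $I_k=I_x(\lan\CA_1,\dots,\CA_k\ran)$ for a general point $x$. These ideals form a filtration
\begin{equation}\label{filt}
\Lambda_x=I_0\supset I_1\supset\dots\supset I_m=0,
\end{equation}
which has at most $2^n$ nonzero quotients, however large $m$ is. By Lemma~\ref{mult} the quotient $I_{k-1}/I_k$ is killed by $I_x(\CA_k)$.

\begin{corollary}\label{principal}
If one of the ideals in \eqref{filt} is generated by a single nonzero tangent vector, then $X$ is birational to a conic bundle.
\end{corollary}

\begin{proof}
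Let $I_k=v\Lambda_x$. By Theorem~\ref{duality} and \eqref{examples}, the ideal of $\lan\CA_{k+1},\dots,\CA_m\ran$ is $v\Lambda_x$ too. So Theorem~\ref{conic} applies.
\end{proof}

\begin{proposition}\label{exc}
Let $\D^b(X)=\lan E_1,\dots,E_k,\CB\ran$, where the objects $E_i$ are exceptional. Then at a general point
$$
I_x(\lan E_1,\dots,E_k\ran)\supset\Lambda_x^{\ge k},\qquad
I_x(\CB)\subset\Lambda_x^{\ge n+1-k}.
$$
In particular, $\CB$ is not contracting if $k\le n-1$. If $\CB$ is generated by an exceptional collection of length $n+1-k$, then both inclusions are equalities.
\end{proposition}

\begin{proof}
Near a general point $x$ each $E_i$ is a direct sum of shifts of $\CO_X$. The $\Lambda_x$-module $\Hom^\bullet(\CO_x,E_i)$ depends only on a neighborhood of $x$, so it is a direct sum of shifts of the one-dimensional module $\Hom^\bullet(\CO_x,\CO_X)$. Every object of $\lan E_i\ran$ is a direct sum of shifts of $E_i$, hence $I_x(\lan E_i\ran)\supset\Lambda_x^{\ge1}$. The first inclusion now follows from Lemma~\ref{mult}, and the second from Theorem~\ref{duality} and \eqref{examples}. For the last claim apply the first inclusion to the collection generating $\CB$ and use Theorem~\ref{duality} once more.
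\end{proof}

\begin{remark}\label{limit}
Proposition~\ref{exc} also shows the limit of the method. For a full exceptional collection of length $n+1$, such as the Beilinson collection on $\PP^n$, the filtration \eqref{filt} is the filtration by degree. For $n\ge2$ none of its terms is generated by one vector, so Corollary~\ref{principal} does not apply. To prove that every variety with a full exceptional collection is uniruled, one would need a way to produce rational curves from filtrations of this kind. We do not have one.
\end{remark}

\begin{thebibliography}{K11}

\bibitem[BK]{BK} A.~Bondal, M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem[G]{G} M.~Gromov, \emph{Singularities, expanders and topology of maps. Part 2}, Geom. Funct. Anal. \textbf{20} (2010), 416--526.

\bibitem[KO]{KO} K.~Kawatani, S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

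\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986), 11--42.

\bibitem[K08]{K08} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

\bibitem[K11]{K11} A.~Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. \textbf{147} (2011), 852--876.

\bibitem[LZ]{LZ} X.~Lin, S.~Zhang, \emph{Functorial height and Orlov's rationality conjecture}, arXiv:2611.23707.

\bibitem[M]{M} A.~Mattoo, \emph{Objects of a phantom on a rational surface}, preprint, 2025.

\bibitem[Mu]{Mu} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 341--413.

\bibitem[O]{O} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

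\bibitem[P1]{P1} D.~Pirozhkov, \emph{Admissible subcategories of del Pezzo surfaces}, Adv. Math. \textbf{424} (2023), 109046.

\bibitem[P2]{P2} D.~Pirozhkov, \emph{On the support of admissible subcategories}, arXiv:2605.28624.

\bibitem[SI]{SI} \emph{Stably irrational varieties with full exceptional collections}, arXiv:2612.20802.

\bibitem[WZ]{WZ} D.~Wu, N.~Zhang, \emph{Indecomposability of derived categories and nef canonical divisors in dimensions three and four}, arXiv:2610.39838.

\end{thebibliography}

\end{document}
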